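# The decomposition theorem for minimal complexes via hyperplane cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bressler–Lunts decomposition theorem for the direct image of a minimal complex under a subdivision of fans. For a cut by one hyperplane, the theorem comes from a single short exact sequence. The general case is a direct summand of an iterated cut. The proof uses Nakayama's lemma and elementary facts about cones and chain complexes. It applies to all locally free, locally exact complexes, on rational and non-rational fans.

## 1. The theorem

### Definitions

Let $N$ be a real vector space of dimension $n$. Let $A$ be its ring of polynomial functions, with linear forms in degree 2, and let $\mathfrak m$ be the ideal generated by the linear forms. All modules are finitely generated and graded, and all maps preserve degree. For a polyhedral cone $\sigma\subset N$, write $A_\sigma$ for the ring of polynomial functions on its span and $\partial\sigma$ for its relative boundary.

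A *fan* is a finite set of polyhedral cones, closed under taking faces, any two of which meet in a common face. The cones need not be rational and may contain lines. A fan is *pointed* if it contains the zero cone $o$. We call $\pi:\Phi\to\Psi$ a *subdivision* if the fans $\Phi$ and $\Psi$ have the same support and each cone of $\Phi$ lies in a cone of $\Psi$.

The following notions are those of [BL97].

A *complex on $\Phi$* is a complex $M$ of $A$-modules with
$$M^{-i}=\bigoplus_{\sigma\in\Phi,\ \dim\sigma=i}M_\sigma,$$
where $M_\sigma$ is an $A_\sigma$-module and $d$ maps $M_\sigma$ into the sum of the $M_\tau$ over the facets $\tau$ of $\sigma$. Isomorphisms and direct sums are taken cone by cone.

We call elements of $M^{-i}$ *$i$-chains*. A chain is *supported in* a set $S\subset N$ if every cone at which it has a nonzero component is contained in $S$. Let $Z_\sigma(M)$ be the $A_\sigma$-module of $(\dim\sigma-1)$-cycles supported in $\partial\sigma$. We say that $M$ is:

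- *locally free* if each $M_\sigma$ is free over $A_\sigma$;
- *locally exact* if each $d:M_\sigma\to Z_\sigma(M)$ is onto;
- *pure* if it is both.

A *minimal cover* is a surjection from a free module that is an isomorphism modulo $\mathfrak m$. A complex $M$ is *minimal, based at $\tau$*, if $M_\tau$ is free of rank one over $A_\tau$ and $M_\sigma\to Z_\sigma(M)$ is a minimal cover over $A_\sigma$ for every $\sigma\ne\tau$. By induction on dimension, $M_\sigma=0$ unless $\sigma\supset\tau$. In particular $Z_\tau(M)=0$, so $M$ is pure.

The generator of $M_\tau$ may have any degree, so these are the "shifted minimal complexes" of [BL97]. On a pointed fan, $K_\Phi$ denotes the one based at $o$ with generator in degree $-n$.

For a subdivision $\pi:\Phi\to\Psi$, the *direct image* $\pi_*M\subset M$ is the complex on $\Psi$ defined by recursion on $i=\dim\sigma$:
$$(\pi_*M)_\sigma=\{x\in M^{-i}: x\text{ is supported in }\sigma\text{ and }dx\in(\pi_*M)^{-i+1}\}.$$

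### Statements

**Theorem A.** *Let $\pi:\Phi\to\Psi$ be a subdivision and $M$ a pure complex on $\Phi$. Then $\pi_*M$ is pure, and the inclusion $\pi_*M\subset M$ is a quasi-isomorphism.*

**Theorem B.** *Let $\pi:\Phi\to\Psi$ be a subdivision of pointed fans. Then:*

1. *$\pi_*K_\Phi$ is locally exact and locally free;*
2. *the inclusion $\pi_*K_\Phi\subset K_\Phi$ is a quasi-isomorphism;*
3. *$\pi_*K_\Phi$ is a direct sum of shifted minimal complexes on $\Psi$;*
4. *$K_\Psi$ is one of the summands, and it is the only one based at $o$.*

The proper morphisms of toric varieties in [BL97, §3.0] are exactly the subdivisions of pointed rational fans. For rational fans, Theorem B is therefore the main theorem of that paper, Theorem 3.3.1.

### Earlier proofs

The proof in [BL97] rests on equivariant intersection cohomology and the equivariant decomposition theorem.

The simplest approach I know of in the literature is due independently to Barthel, Brasselet, Fieseler and Kaup [BBFK02] and to Bressler and Lunts [BL03]. It extends Brion's treatment of simplicial fans [Bri97], uses sheaves on fans, and needs no rationality. Its hard part is the local freeness of the direct image, which takes three stages:

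1. Orient the cones, and identify the sections over a subdivided cone with the top cycles of a cellular complex.
2. Prove that this complex is exact in all other degrees, by reducing to constant sheaves on stars and using the homology of balls and spheres.
3. Deduce freeness by an Ext or Tor computation along the complex.

See [BL03, Propositions 3.3 and 3.6, Theorems 4.7 and 5.5]. The later accounts [BBFK05], [Bra06] and [Kar17] rely on these two papers for this step. To obtain Theorem B from them, one must also translate between sheaves and complexes and compare the two direct images.

### What is new

The contribution is the proof, since the statements are known in sheaf form. All three stages above are removed. We never study the complex of a general subdivided cone, only a cone cut in two. Freeness then reduces to the fact that the kernel of $F\to F/\ell F$ is free when $F$ is free and $\ell$ is a nonzero linear form.

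The proof needs no sheaves, orientations, homology of spaces, shellings or derived functors, and it assumes no result from the papers above. Section 4 shows that the acyclicity theorem for complete fans, an input in [BL97], becomes a special case. It also gives the sheaf form of the argument, which is shorter still.

Several ingredients are borrowed ideas:

- Lemma 2 is [BL97, Proposition 2.5.3], and we reprove it by the usual argument.
- The projection in Step 1 is a Schlegel diagram [Zie95, Lecture 5].
- Reducing subdivisions to hyperplane cuts is a classical device for valuations on polytopes [Vol57, PS70].
- Dominating a map and passing to a direct summand is familiar from the geometric decomposition theorem.
- Cones containing lines are used in this subject in [Kar17].

I have not seen these ideas combined to prove the theorem.

## 2. Three formal lemmas

By the graded Nakayama lemma, minimal covers exist over each $A_\sigma$, and direct summands of free modules are free.

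**Lemma 1.** *Let $p:F\to Z$ be a minimal cover and $q:G\to Z$ a surjection with $G$ free. Then $G\cong F\oplus F'$ with $F'$ free, in such a way that $q=(p,0)$. In particular, minimal covers are unique up to isomorphism.*

*Proof.* Choose $a:F\to G$ and $b:G\to F$ with $qa=p$ and $pb=q$. Then $ba$ is the identity modulo $\mathfrak m$, so it is an automorphism. Hence $G=a(F)\oplus\ker b$, and $q$ vanishes on $\ker b$. ∎

Working cone by cone in order of dimension, we see that a minimal complex with a given base and a given degree of generator exists and is unique up to isomorphism.

**Lemma 2.** *Every pure complex $M$ is a finite direct sum of minimal complexes.*

*Proof.* Induct on the number of cones, starting from the empty fan. Remove a maximal cone $\sigma$, and write the rest of $M$ as a sum $\bigoplus K_j$ of minimal complexes. Then $Z_\sigma(M)=\bigoplus Z_\sigma(K_j)$.

Extend each $K_j$ over $\sigma$ by a minimal cover of $Z_\sigma(K_j)$. The sum of these covers is a minimal cover of $Z_\sigma(M)$. Lemma 1, applied to $M_\sigma\to Z_\sigma(M)$, gives $M\cong\bigoplus K_j\oplus F'$, where $F'$ is a free $A_\sigma$-module placed at $\sigma$ with zero differential. Since $\sigma$ is maximal, $F'$ is a sum of minimal complexes based at $\sigma$. ∎

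**Lemma 3.** *Let $\rho:\Sigma\to\Phi$ and $\pi:\Phi\to\Psi$ be subdivisions, and let $L$ and $M$ be complexes on $\Sigma$ and $\Phi$.*

*(a) $(\pi_*M)_\sigma$ consists of the $(\dim\sigma)$-chains $x$ supported in $\sigma$ with $dx$ supported in $\partial\sigma$.*

*(b) $\pi_*\rho_*L=(\pi\rho)_*L$.*

*Proof.* Let $\Psi_i$ be the union of the cones of $\Psi$ of dimension at most $i$. We prove (a) by induction on $i=\dim\sigma$, together with
$$(\pi_*M)^{-i}=\{x\in M^{-i}: x\text{ is supported in }\Psi_i\text{ and }dx\text{ in }\Psi_{i-1}\}.\tag{1}$$

Formula (1) for $i-1$ gives (a), because $ddx=0$ and $\sigma\cap\Psi_{i-1}=\partial\sigma$. Next, an $i$-chain supported in $\Psi_i$ is uniquely a sum of chains $x_\sigma$ supported in the $i$-dimensional cones $\sigma\in\Psi$. Two such cones meet only in their boundaries. So $\sum dx_\sigma$ is supported in $\Psi_{i-1}$ exactly when each $dx_\sigma$ is. Thus (a) gives (1) for $i$.

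By (1), $\pi_*M$ is the largest subcomplex of $M$ whose $i$-chains are supported in $\Psi_i$ for all $i$. Since $\Psi_i\subset\Phi_i$, it follows that $(\pi\rho)_*L\subset\rho_*L$. An $i$-chain of $\rho_*L$ is supported in $\Psi_i$ as a chain on $\Sigma$ exactly when it is so as a chain on $\Phi$. Indeed, a cone of $\Phi$ lies in $\Psi_i$ as soon as one of its relative interior points does. So both sides of (b) are the largest subcomplex of $\rho_*L$ with this support property. ∎

## 3. Proof of the theorems

Call a subdivision *good* if Theorem A holds for it and every pure $M$. By Lemma 3(b), a composite of good subdivisions is good.

We prove that all subdivisions are good by induction on $n$. The case $n=0$ is trivial. The induction hypothesis is used only in Step 1.

### Step 1. Surjectivity onto a facet

*If $M$ is pure and $\tau$ is a facet of $\sigma$, then the component $M_\sigma\to M_\tau$ of $d$ is onto.*

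Let $x\in M_\tau$. It suffices to find a chain $y$ on the other facets of $\sigma$ with $dy=dx$. Then $x-y$ belongs to $Z_\sigma(M)=dM_\sigma$ and has $\tau$-component $x$. If there are no other facets, then $\tau$ has no proper faces, so $dx=0$ and we take $y=0$.

Otherwise, let $\Gamma$ be the fan of proper faces of $\sigma$ other than $\tau$. Its support $|\Gamma|$ is the union of the other facets. In the span of $\sigma$, let $\ell_0\ge0,\dots,\ell_r\ge0$ be the facet inequalities, with $\ell_0$ vanishing on $\tau$. Moving a relative interior point of $\tau$ slightly out of $\sigma$ gives a vector $v$ with
$$\ell_0(v)<0,\qquad \ell_1(v),\dots,\ell_r(v)>0.$$

A line in direction $v$ that meets $\sigma$ therefore meets $|\Gamma|$ exactly once, where it enters $\sigma$. It meets $\tau$ exactly once, where it leaves. So projection along $v$ onto the span of $\tau$ is a bijection $|\Gamma|\to\tau$ fixing $\partial\tau$.

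This projection is a linear isomorphism on each cone of $\Gamma$. It thus identifies $\Gamma$ with a subdivision of the fan of faces of $\tau$, and $M|_\Gamma$ with a pure complex on that subdivision. Since $\dim\tau<n$, the direct image $Q$ of this complex is pure by induction.

The proper faces of $\tau$ are not subdivided, so
$$dx\in Z_\tau(M)=Z_\tau(Q)=dQ_\tau.$$
Elements of $Q_\tau$ are chains of $M$ on the other facets of $\sigma$, so this gives $y$.

### Step 2. A cut by one hyperplane is good

Let $\ell$ be a linear form on $N$. The *cut* of $\Psi$ by $\ell$ is the subdivision $\pi:\Phi\to\Psi$ whose cones are
$$\sigma_+=\sigma\cap\{\ell\ge0\},\qquad \sigma_-=\sigma\cap\{\ell\le0\},\qquad \sigma_0=\sigma\cap\{\ell=0\}\qquad(\sigma\in\Psi).$$

Let $M$ be pure on $\Phi$, and put $P=\pi_*M$. Call $\sigma\in\Psi$ *split* if $\ell$ takes both positive and negative values on it. If $\sigma$ is not split, then $P$ and $M$ agree on $\sigma$ and its faces, so $P$ is locally free and locally exact there.

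Suppose $\sigma$ is split. The cones of $\Phi$ contained in $\sigma$ but not in $\partial\sigma$ are $\sigma_+$, $\sigma_-$ and their common facet $\sigma_0$. Lemma 3(a) and Step 1 give an exact sequence
$$0\longrightarrow P_\sigma\longrightarrow M_{\sigma_+}\oplus M_{\sigma_-}\longrightarrow M_{\sigma_0}\longrightarrow0,\tag{2}$$
where the surjection is the $\sigma_0$-component of $d$.

*Local freeness.* The middle term of (2) is free over $A_\sigma$. The last term is free over $A_{\sigma_0}=A_\sigma/(\ell)$, so its minimal cover over $A_\sigma$ has the form $F\to F/\ell F$. By Lemma 1, $P_\sigma\cong\ell F\oplus F'$, which is free.

*Local exactness.* Let $z\in Z_\sigma(P)$. As a chain of $M$, write $z=z_++z_-$ with $z_\pm$ supported in $\sigma_\pm$. The cycle $dz_+=-dz_-$ is supported in $\sigma_+\cap\sigma_-=\sigma_0$, so it equals $dw$ for some $w\in M_{\sigma_0}$. Then $z_+-w$ and $z_-+w$ are cycles, so
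$$z_+-w=dx_+,\qquad z_-+w=dx_-$$
for some $x_\pm\in M_{\sigma_\pm}$. Hence $z=d(x_++x_-)$, and $x_++x_-\in P_\sigma$ by the definition of $P$.

*Quasi-isomorphism.* Filter $M$ by the subcomplexes of chains supported in $\Psi_i$. The successive quotients of the induced finite filtration on $M/P$ are direct sums, over split cones $\sigma$, of the two-term complexes
$$(M_{\sigma_+}\oplus M_{\sigma_-})/P_\sigma\longrightarrow M_{\sigma_0}.$$
These are acyclic by (2). Hence $M/P$ is acyclic.

### Step 3. Every subdivision is good

Let $\pi:\Phi\to\Psi$ be any subdivision. Choose finitely many linear forms $\ell_j$ such that every cone of either fan is an intersection of some of the half-spaces $\{\pm\ell_j\ge0\}$.

Cutting $\Phi$ or $\Psi$ successively by all the $\ell_j$ produces the same fan $\Sigma$. Its cones are the closed cells of the hyperplane arrangement $\{\ell_j=0\}$ that lie in the common support. By Step 2, both
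$$\rho:\Sigma\to\Phi\qquad\text{and}\qquad\pi\rho:\Sigma\to\Psi$$
are good.

*Theorem A holds for $\pi$ and $M=\rho_*L$ whenever $L$ is pure on $\Sigma$.* Indeed, $\pi_*\rho_*L=(\pi\rho)_*L$ is pure. In the chain
$$\pi_*\rho_*L\subset\rho_*L\subset L,$$
the second inclusion and the composite are quasi-isomorphisms. So the first inclusion is one too.

The operation $\pi_*$ commutes with direct sums. The conclusion of Theorem A therefore holds for a finite direct sum if and only if it holds for each summand. By Lemma 2, it remains to show that every minimal complex $M$ on $\Phi$ is a summand of $\rho_*L$ for some pure $L$.

Let $M$ be based at $\tau$. Choose $\tau'\in\Sigma$ with $\tau'\subset\tau$ and $\dim\tau'=\dim\tau$, so that $A_{\tau'}=A_\tau$. Let $L$ be the minimal complex on $\Sigma$ based at $\tau'$ with $L_{\tau'}=M_\tau$.

In dimensions at most $\dim\tau$, the only nonzero component of $L$ is $L_{\tau'}$. So in these dimensions the only nonzero component of $\rho_*L$ is $(\rho_*L)_\tau=M_\tau$. Since $\rho$ is good, $\rho_*L$ is pure, and Lemma 2 splits it into minimal complexes. Exactly one of them is based at $\tau$, and its component there is $M_\tau$. By uniqueness, that summand is isomorphic to $M$.

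This completes the induction and proves Theorem A. ∎

### Proof of Theorem B

Parts 1 and 2 are Theorem A for $M=K_\Phi$. Part 3 then follows from Lemma 2.

For part 4, the component $(\pi_*K_\Phi)_o=(K_\Phi)_o$ is one-dimensional and lies in degree $-n$. A minimal complex is nonzero at $o$ exactly when it is based at $o$. So exactly one summand is based at $o$, and by uniqueness it is isomorphic to $K_\Psi$. ∎

## 4. Two complements

**Complete fans.** *A pure complex $M$ on a complete fan has cohomology only in degree $-n$, and $H^{-n}(M)$ is a free $A$-module.*

Indeed, a complete fan subdivides the fan $\{N\}$, which has a single cone. By Theorem A, $M$ is quasi-isomorphic to a pure complex on $\{N\}$, that is, to a free $A$-module in degree $-n$. This recovers the acyclicity and freeness theorem for complete fans of [BBFK02, BL03].

**The sheaf form.** In [BBFK02, BL03] a fan is a topological space whose open sets are its subfans. A sheaf of modules $\mathcal F$ is *pure* if it is flabby and each stalk $\mathcal F_\sigma$ is free over $A_\sigma$. Their theorem says that direct images under subdivisions preserve purity.

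In that language our proof needs neither Lemma 3, nor Step 1, nor the induction on $n$. Direct images of sheaves automatically compose and preserve flabbiness. For a cone split by a hyperplane, the sheaf axiom and flabbiness give the exact sequence
$$0\to(\pi_*\mathcal F)_\sigma\to\mathcal F_{\sigma_+}\oplus\mathcal F_{\sigma_-}\to\mathcal F_{\sigma_0}\to0.$$
By Lemma 1, $(\pi_*\mathcal F)_\sigma\cong\ell F\oplus F'$ is free, so cuts preserve purity. Lemma 2 holds with the same proof, with the sections over the boundary of $\sigma$ in place of $Z_\sigma$. Step 3, with the quasi-isomorphisms omitted, then gives the result for all subdivisions.
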